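\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[bookmarks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Tt}{\mathcal{T}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Globally generated vector bundles]{A short classification of globally generated vector bundles on $\PP^1\times\PP^1\times\PP^1$ with low first Chern classes}
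\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ballico, Huh and Malaspina on globally generated vector bundles on $\PP^1\times\PP^1\times\PP^1$ with $c_1=(1,1,1)$, $(2,1,1)$ or, in rank two, $(2,2,1)$. The method is to restrict the bundle to the lines of a ruling. It also corrects the original statement and decides in which cases the bundle can be indecomposable.
\end{abstract}

\maketitle

\section{Introduction}

A globally generated vector bundle defines a morphism to a Grassmannian, whose degree is measured by the first Chern class. When this class is small one may hope to list all the bundles. This has been done on projective spaces for $c_1\le 4$ in \cite{SU,SU2,AM,ACM}, and on the smooth quadric surface for $c_1\le(2,2)$ in \cite{BHMq}; see also \cite{Ohno} for nef bundles on that surface.

The Segre threefolds $\PP^1\times\PP^2$ and $X=\PP^1\times\PP^1\times\PP^1$ were treated by Ballico, Huh and Malaspina in \cite{BHMs} and \cite{BHM}. They attach to a bundle of rank $r$ its \emph{associated curve}, the locus where $r-1$ general sections become dependent. They then list the possible curves by studying residual curves in complete intersections, and return to the bundles through the Hartshorne--Serre correspondence. Our purpose is to obtain their main result \cite[Theorem 1.1]{BHM} without any geometry of curves. That statement needs the corrections explained in Remark \ref{compare}, and we prove it in the following sharp form. The notation for Chern classes is recalled in Section 2.

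\begin{theorem}\label{main}
Let $\Ee$ be a globally generated vector bundle of rank $r\ge2$ on $X$ with no trivial factor. Let $c_2=(e_1,e_2,e_3)$, and let $s$ be the number of connected components of the associated curve. Assume that $c_1\in\{(1,1,1),(2,1,1)\}$, or that $c_1=(2,2,1)$ and $r=2$. Then, up to a permutation of the factors of $X$ fixing $c_1$, the invariants of $\Ee$ are as in the first three columns below, and every such case occurs. An indecomposable bundle exists exactly for the ranks in the last column.
\[
\begin{array}{c|l|c|c}
c_1&(s;e_1,e_2,e_3)&r&\text{indecomposable}\\ \hline
(1,1,1)&(1;1,1,0)&2&\text{none}\\
&(1;1,1,1)&3&\text{none}\\
&(1;1,1,2)&3,4&3\\
&(1;2,2,2)&3,\dots,7&3,\dots,7\\ \hline
(2,1,1)&(1;0,1,1)&2&\text{none}\\
&(2;0,2,2)&2,3&2\\
&(3;0,3,3)&2,3,4&2,3,4\\
&(1;1,1,1),\ (1;1,2,0)&2&\text{none}\\
&(1;1,2,1)&3&\text{none}\\
&(1;1,3,1)&3,4&\text{none}\\
&(1;1,2,2)&3,4&3\\
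&(1;1,3,2)&3,4,5&3,4\\
&(1;1,3,3),\ (1;1,4,2)&3,\dots,6&3,4,5\\
&(1;2,1,1)&2&2\\
&(1;2,2,2)&3,4,5&3,4\\
&(1;2,3,3)&3,\dots,8&3,\dots,7\\
&(1;2,4,4)&3,\dots,11&3,\dots,11\\ \hline
(2,2,1)&(1;1,0,2),\ (1;1,1,2),\ (1;2,2,0)&2&\text{none}\\
&(1;2,1,2),\ (1;3,1,2),\ (1;4,1,2)&2&2\\
&(2;2,0,4),\ (3;3,0,6)&2&2
\end{array}
\]
\end{theorem}

\begin{remark}\label{compare}
The statement \cite[Theorem 1.1]{BHM} consists of four lists (i)--(iv). It says that they contain the invariants of every indecomposable bundle, and that every entry is realized by a globally generated bundle. Theorem \ref{main} gives all of this, except at three points where the printed statement is false.\footnote{We refer throughout to the arXiv text of February 2015, and make no claim about later revisions.}
\begin{enumerate}
\item In list (iii), for $c_1=(1,1,1)$, the entry $(1;1,1,1;\,3\le r\le7)$ is a misprint for $(1;2,2,2;\,3\le r\le7)$; compare \cite[Proposition 3.5]{BHM}.
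\item The same list omits the indecomposable bundles of rank $3$ with $c_2=(1,1,2)$; see Example \ref{missing}.
\item In list (iv), for $c_1=(2,1,1)$, the entry $(1;1,a,b;\,3\le r\le a+b)$ is subject only to $a+b\ge3$. Up to order, the pairs $(a,b)$ which occur are $(2,1)$, $(3,1)$, $(2,2)$, $(3,2)$, $(3,3)$ and $(4,2)$, each with all the stated ranks.
\end{enumerate}
\end{remark}

The proof rests on the fact that all three first Chern classes have the form $(a,b,1)$. The bundle therefore has the same splitting type on every line of the third ruling, and so it is an extension of a bundle from $\PP^1\times\PP^1$ by a line bundle. This extension gives a formula for $s$ and a numerical rule which determines $c_2$, and Riemann--Roch on $\PP^1\times\PP^1$ bounds the rank. For existence it suffices to write down one bundle of the largest rank, usually a direct sum. We use no result of \cite{BHM} and no earlier classification beyond the splitting of bundles on $\PP^1$.

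The ingredients are classical. The extension is the relative Harder--Narasimhan filtration, familiar from the theory of uniform bundles \cite{OSS} and from Brosius' work on ruled surfaces \cite{Br}. Its counterpart for curves is \cite[Lemma 2.9]{BHM}, which embeds the associated curve in $\PP^1\times\PP^1$. The operation $P$ and the other reductions in Remark \ref{std} are taken from \cite{SU} and \cite[Section 1]{ACM}. The bundles $\Tt(D)$, twists of pull-backs and duals of kernels also serve as examples in \cite[Sections 2 and 5]{BHM}. Our contribution is to use these tools to replace the analysis of curves.

Section 2 contains the general arguments, and Sections 3, 4 and 5 apply them to $c_1=(1,1,1)$, $(2,1,1)$ and $(2,2,1)$. Proposition \ref{indec} serves only to complete the last column of the table. It is not needed for the corrected form of \cite[Theorem 1.1]{BHM}.

\section{Preliminaries}

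We work over $\CC$ and write $\Oo=\Oo_X$. The Chow ring of $X$ is $\ZZ[t_1,t_2,t_3]/(t_1^2,t_2^2,t_3^2)$, where $t_i$ is the class of a fibre of the $i$-th projection. A divisor class $\sum a_it_i$ is written $(a_1,a_2,a_3)$, and a class $e_1t_2t_3+e_2t_1t_3+e_3t_1t_2$ is written $(e_1,e_2,e_3)$. Thus $(a,b,1)^2=(2b,2a,2ab)$. Let $p\colon X\to Q=\PP^1\times\PP^1$ be the projection to the first two factors. We use the K\"unneth formula freely. In particular $(p^*\Gg)(0,0,-1)$ has no cohomology, for any bundle $\Gg$ on $Q$.

If $\Ee$ is globally generated of rank $r$, then $r-1$ general sections give an exact sequence
\begin{equation}\label{curve}
0\to\Oo^{\oplus(r-1)}\to\Ee\to\Ii_C(c_1)\to0,
\end{equation}
where, by general transversality \cite{Kl}, $C$ is a smooth, possibly empty, curve of class $c_2$. This is the associated curve. In particular $e_i\ge0$ for all $i$.

\begin{remark}\label{std}
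We recall three standard facts on a globally generated bundle $\Ee$ on $X$.
\begin{enumerate}
\item A non-zero map $\Ee\to\Oo$ sends some global section to $1$, and hence splits. So $\Ee$ has no trivial factor if and only if $H^0(\Ee^\vee)=0$, and this property passes to quotient bundles.

\item If $\Ee$ has rank $r$ and $c_r(\Ee)=0$, a general section vanishes nowhere, since its zero locus has codimension $r$ and class $c_r(\Ee)$. Dividing by this section lowers the rank and preserves the Chern classes. So an example of rank $\rho\ge2$ with no trivial factor gives such examples in all ranks $3\le r\le\rho$, and also in rank $2$ if $c_3=0$. Of course rank $2$ is impossible if $c_3\ne0$.

\item Define a globally generated bundle $P(\Ee)$ by the evaluation sequence
\[
0\to P(\Ee)^\vee\to H^0(\Ee)\otimes\Oo\to\Ee\to0 .
\]
Its first two Chern classes are $c_1$ and $c_1^2-c_2$, and $H^i(P(\Ee)^\vee)=0$ for $i=0,1$. If $H^i(\Ee^\vee)=0$ for $i=0,1$, the dual sequence shows that $P(P(\Ee))\cong\Ee$. The operation $P$ respects direct sums and kills only trivial bundles. Hence, if $\Ee$ is decomposable with no trivial factor, so is $P(\Ee)$.
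\end{enumerate}
\end{remark}

\begin{lemma}\label{key}
Let $Y$ be a smooth variety and let $q\colon Y\times\PP^1\to Y$ be the projection. Let $\Ee$ be a globally generated bundle on $Y\times\PP^1$, of degree $\delta$ on the fibres of $q$.
\begin{enumerate}
\item If $\delta=0$, then $\Ee$ is the pull-back of a globally generated bundle on $Y$.
\item If $\delta=1$, then there are a line bundle $\Ll$ and a globally generated bundle $\Ff$ on $Y$ with an exact sequence
\[
0\to\Ll\boxtimes\Oo_{\PP^1}(1)\to\Ee\to q^*\Ff\to0.
\]
\item If such a sequence does not split and $\Ff$ is indecomposable, then $\Ee$ is indecomposable.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Grauert's theorem \cite[III.12.9]{H}: if $h^0$ of a bundle is constant on the fibres of $q$, then its direct image is locally free and commutes with restriction to fibres.

(1) Here $\Ee$ is trivial on every fibre, so $q^*q_*\Ee\to\Ee$ is an isomorphism. Restricting to $Y\times\{\mathrm{pt}\}$ shows that $q_*\Ee$ is globally generated.

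(2) Here $\Ee$ is $\Oo_{\PP^1}(1)\oplus\Oo_{\PP^1}^{\oplus(r-1)}$ on every fibre. So $\Ll=q_*(\Ee\otimes\Oo_{\PP^1}(-1))$ is a line bundle, and the natural map $\Ll\boxtimes\Oo_{\PP^1}(1)\to\Ee$ is on every fibre the inclusion of the first summand. Apply (1) to its cokernel.

(3) Let $\Ee=\Ee'\oplus\Ee''$ with both summands non-zero. One of them, say $\Ee''$, is trivial on the fibres. The line subbundle then lies in $\Ee'$, and $\Ee''$ is a direct summand of $q^*\Ff$. Thus $\Ee''$ maps isomorphically onto $q^*\Ff$, and the sequence splits.
\end{proof}

\begin{proposition}\label{num}
Let $\Ee$ be a globally generated bundle of rank $r$ on $X$ with $c_1=(a,b,1)$ and $c_2=(e_1,e_2,e_3)$. There is an exact sequence
\begin{equation}\label{ext}
0\to\Oo(a-e_2,\,b-e_1,\,1)\to\Ee\to p^*\Ff\to0,
\end{equation}
where $\Ff$ is a globally generated bundle on $Q$ with $\det\Ff=\Oo_Q(e_2,e_1)$ and
\begin{equation}\label{c3}
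c_2(\Ff)=c_3(\Ee)=e_3+2e_1e_2-ae_1-be_2 .
\end{equation}
Moreover:
\begin{enumerate}
\item $0\le e_1\le 2b$, and if $e_1\in\{0,2b\}$, then $e_3=be_2$;
\item $0\le e_2\le 2a$, and if $e_2\in\{0,2a\}$, then $e_3=ae_1$;
\item if $r\ge2$ and $\Ee$ has no trivial factor, then $(e_1,e_2)\neq(0,0)$, and
\[
s=1\ \text{ if } e_1e_2>0,\qquad s=e_1+e_2\ \text{ if } e_1e_2=0.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{key}(2) to $p$, and write $\det\Ff=\Oo_Q(u,v)$ and $k=c_2(\Ff)$. Then
\[
c(\Ee)=\bigl(1+(a-u)t_1+(b-v)t_2+t_3\bigr)\bigl(1+ut_1+vt_2+kt_1t_2\bigr).
\]
Comparing coefficients gives $(u,v)=(e_2,e_1)$ and \eqref{c3}.

If $e_1=0$, then $\Ff$ is a pull-back from $\PP^1$ by Lemma \ref{key}(1). So $k=0$, that is, $e_3=be_2$. The bundle $P(\Ee)$ has second Chern class $(2b-e_1,\,2a-e_2,\,2ab-e_3)$. Hence $e_1\le2b$, and in case of equality the same argument gives $2ab-e_3=b(2a-e_2)$, which is again $e_3=be_2$. This proves (1), and (2) is symmetric.

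In (3), if $e_1=e_2=0$, then $p^*\Ff$ is a non-zero trivial quotient of $\Ee$, which is excluded. Twisting \eqref{curve} and \eqref{ext} by $\Oo(-a,-b,-1)$ gives
\[
H^i(\Ii_C)\cong H^i(\Ee(-a,-b,-1))\cong H^i(\Oo_Q(-e_2,-e_1))\quad\text{for all }i.
\]
Therefore $s=h^0(\Oo_C)=1+h^1(\Oo_Q(-e_2,-e_1))$, which is the stated number.
\end{proof}

From now on $\Ff$ denotes the bundle in \eqref{ext}. The class of that extension lies in
\begin{equation}\label{class}
H^1\bigl(Q,\Ff^\vee(a-e_2,\,b-e_1)\bigr)^{\oplus2}.
\end{equation}

\begin{lemma}\label{rank}
Let $\Ee$ be a globally generated bundle of rank $r$ on $X$ with no trivial factor. Assume that $c_1=(a,1,1)$ with $a\le2$, and that $e_2>0$. Then
\[
h^1(\Ee^\vee)=h^1(\Ff^\vee)=\rho-r,\qquad\text{where }\ \rho:=1+e_3+e_1e_2-(a-1)e_1 .
\]
In particular $r\le\rho$. If $r=\rho$ and $(e_1,e_2)=(1,a)$, then \eqref{ext} splits.
\end{lemma}

\begin{proof}
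The dual of \eqref{ext} gives $H^i(\Ee^\vee)\cong H^i(\Ff^\vee)$ for all $i$, so $H^0(\Ff^\vee)=0$. Restricting \eqref{ext} to $Q\times\{\mathrm{pt}\}$ and twisting, we get
\[
0\to\Oo_Q(a-e_2-2,\,-e_1-1)\to\Ee|_Q(-2,-2)\to\Ff(-2,-2)\to0 .
\]
The first term has no $H^1$, since both its degrees are negative. The second has no sections, since it is a sum of negative line bundles on each line $\{x\}\times\PP^1$. Thus $h^2(\Ff^\vee)=h^0(\Ff(-2,-2))=0$. Riemann--Roch and \eqref{c3} now give
\[
-h^1(\Ff^\vee)=\chi(\Ff^\vee)=(r-1)+e_1e_2-e_1-e_2-c_2(\Ff)=r-\rho .
\]
Finally, if $(e_1,e_2)=(1,a)$, the group \eqref{class} is $H^1(\Ff^\vee)^{\oplus2}$.
\end{proof}

\begin{example}\label{ex}
The following bundles are globally generated, and their duals have no sections.
\begin{enumerate}
\item For a non-zero effective class $D$ put $\Tt(D)=P(\Oo(D))$. It has rank $h^0(\Oo(D))-1$, with $c_1=D$ and $c_2=D^2$.

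\item For $d\ge0$ the line bundle $\Oo(0,d,1)$ comes from a surface, so there is a surjection $\sigma\colon\Oo^{\oplus3}\to\Oo(0,d,1)$. The bundle $\Nn_d=(\ker\sigma)^\vee(1,0,0)$ has rank $2$, with $c_1=(2,d,1)$ and $c_2=(2d,1,d)$.

\item Let $\Hh_d$ be the push-out of the sum of three Euler sequences
\[
0\to\Oo(-1,0,0)^{\oplus3}\to\Oo^{\oplus6}\to\Oo(1,0,0)^{\oplus3}\to0
\]
along $\sigma(-1,0,0)$. It is a quotient of $\Oo^{\oplus6}$, because $\sigma$ is onto, and it is an extension
\[
0\to\Oo(-1,d,1)\to\Hh_d\to\Oo(1,0,0)^{\oplus3}\to0.
\]
So it has rank $4$, with $c_1=(2,d,1)$, $c_2=(0,3,3d)$ and $c_3=0$. We write $\Hh'_d$ for a quotient of rank $2$ given by Remark \ref{std}(2).
\end{enumerate}
\end{example}

\section{Warm-up: the case of $c_1=(1,1,1)$}

We begin with the bundle which is missing from the list in \cite{BHM}.

\begin{example}\label{missing}
Three sections of $\Oo_Q(1,1)$ with no common zero define a globally generated bundle $\Ff$ of rank $2$ on $Q$ by
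\[
0\to\Ff^\vee\to\Oo_Q^{\oplus3}\to\Oo_Q(1,1)\to0.
\]
It has $c_1=(1,1)$ and $c_2=2$. It is indecomposable, since a sum of two globally generated line bundles with $c_1=(1,1)$ has $c_2\le1$. As $h^0(\Oo_Q(1,1))=4$, we have $H^1(\Ff^\vee)\ne0$. Hence there is a non-split extension
\[
0\to\Oo(0,0,1)\to\Ee\to p^*\Ff\to0 .
\]
The bundle $\Ee$ has rank $3$, with $c_1=(1,1,1)$ and $c_2=(1,1,2)$. It is globally generated because $H^1(\Oo(0,0,1))=0$, and indecomposable by Lemma \ref{key}(3). In step (b) of the proof of \cite[Proposition 3.5]{BHM} this group of extensions is mistakenly found to be zero.
\end{example}

\begin{theorem}\label{t111}
Theorem \ref{main} holds for $c_1=(1,1,1)$.
\end{theorem}

\begin{proof}
Proposition \ref{num} applies to all three projections $X\to Q$. So $c_2\ne0$, each $e_i$ lies in $\{0,1,2\}$, and if one $e_i$ is even, then the other two are equal. Up to order this leaves $(1,1,e)$ with $0\le e\le2$, and $(2,2,2)$. In all cases $s=1$. By \eqref{c3} and Lemma \ref{rank}, the pair $(c_3,\rho)$ is $(e,e+2)$ for $(1,1,e)$ and $(6,7)$ for $(2,2,2)$. The rank $\rho$ is attained, in this order, by
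\begin{gather*}
\Oo(1,1,0)\oplus\Oo(0,0,1),\qquad \Oo(1,0,0)\oplus\Oo(0,1,0)\oplus\Oo(0,0,1),\\
\Tt(1,1,0)\oplus\Oo(0,0,1),\qquad \Tt(1,1,1).
\end{gather*}
Remark \ref{std}(2) now gives the third column of the table.

If $c_2=(1,1,e)$ and $r=\rho$, then $\Ee$ decomposes by Lemma \ref{rank}. The case $c_2=(1,1,2)$, $r=3$ is Example \ref{missing}. If $c_2=(2,2,2)$, then $P(\Ee)$ has $c_2=0$ and no trivial factor. It is a line bundle by Proposition \ref{num}(3), so $\Ee$ is indecomposable by Remark \ref{std}(3).
\end{proof}

\section{Case of $c_1=(2,1,1)$}

\begin{theorem}\label{t211}
For $c_1=(2,1,1)$, the invariants $(s;e_1,e_2,e_3)$ and the ranks which occur are exactly those in Theorem \ref{main}. The bundles with $c_2=(0,1,1)$, and those of rank $3$ with $c_2=(0,2,2)$, are decomposable.
\end{theorem}

\begin{proof}
Apply Proposition \ref{num} before and after exchanging the last two factors. We get $c_2\neq0$, $e_1\le2$ and $e_2,e_3\le4$, together with two rules:
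\begin{itemize}
\item if $e_1\in\{0,2\}$, then $e_2=e_3$;
\item if one of $e_2,e_3$ lies in $\{0,4\}$, then the other is $2e_1$.
\end{itemize}
We may assume $e_2\ge e_3$. The solutions are listed below, with $s$, $c_3$ and $\rho$ computed from Proposition \ref{num} and Lemma \ref{rank}.
\[
\begin{array}{l|l|c|c|c}
c_2&\text{range}&s&c_3&\rho\\ \hline
(0,e,e)&1\le e\le3&e&0&e+1\\
(1,e,e')&1\le e'\le e\le3,\text{ or }(e,e')=(2,0),(4,2)&1&e+e'-2&e+e'\\
(2,e,e)&1\le e\le4&1&4e-4&3e-1
\end{array}
\]
We have $r\le\rho$. By Remark \ref{std}(2), the ranks are as claimed once we exhibit a bundle of rank $\rho$ with no trivial factor for each $c_2$:
\[
\begin{array}{c|l}
c_2&\text{bundle of rank }\rho\\ \hline
(0,1,1)&\Oo(1,1,1)\oplus\Oo(1,0,0)\\
(0,2,2)&\Oo(0,1,1)\oplus\Oo(1,0,0)^{\oplus2}\\
(0,3,3)&\Hh_1\\ \hline
(1,1,1)&\Oo(1,1,0)\oplus\Oo(1,0,1)\\
(1,2,0)&\Oo(2,1,0)\oplus\Oo(0,0,1)\\
(1,2,1)&\Oo(1,1,0)\oplus\Oo(1,0,0)\oplus\Oo(0,0,1)\\
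(1,3,1)&\Tt(1,0,1)\oplus\Oo(1,1,0)\\
(1,2,2)&\Oo(0,0,1)\oplus\Oo(1,0,0)^{\oplus2}\oplus\Oo(0,1,0)\\
(1,3,2)&\Tt(1,0,1)\oplus\Oo(1,0,0)\oplus\Oo(0,1,0)\\
(1,3,3)&\Tt(1,1,0)\oplus\Tt(1,0,1)\\
(1,4,2)&\Tt(2,0,1)\oplus\Oo(0,1,0)\\ \hline
(2,1,1)&\Nn_1\\
(2,2,2)&\Tt(0,1,1)\oplus\Oo(1,0,0)^{\oplus2}\\
(2,3,3)&\Tt(1,1,1)\oplus\Oo(1,0,0)\\
(2,4,4)&\Tt(2,1,1)
\end{array}
\]

Finally let $c_2=(0,e,e)$ with $e\le2$ and $r=e+1$. Then $\Ff$ is the pull-back of a globally generated bundle on $\PP^1$ of rank $e$ and degree $e$ with no trivial factor. So $\Ff\cong\Oo_Q(1,0)^{\oplus e}$. Since $H^1(\Oo_Q(1-e,1))=0$, the group \eqref{class} vanishes and \eqref{ext} splits.
\end{proof}

This proves parts (i) and (iv) of \cite[Theorem 1.1]{BHM}, corrected as in Remark \ref{compare}. The next result goes beyond them.

\begin{proposition}\label{indec}
For $c_1=(2,1,1)$, indecomposable bundles exist exactly in the ranks given in the last column of Theorem \ref{main}.
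\end{proposition}

\begin{proof}
Steps (a) and (b), with Theorem \ref{t211}, show that the bundles of the other ranks decompose. Steps (c)--(e) give the indecomposable ones.

\smallskip
(a) Let $e_1=1$. If one of $e_2,e_3$ is $2$ and $r=\rho$, then $\Ee$ decomposes by Lemma \ref{rank}, after exchanging the last two factors if necessary. Suppose that one of them, say $e_2$, is $1$. Then $\det\Ff=\Oo_Q(1,1)$, and Lemma \ref{key}(2) gives
\[
0\to\Oo_Q(1-d,1)\to\Ff\to\textstyle\bigoplus_i\Oo_Q(d_i,0)\to0
\]
with $d_i\ge0$ and $d=\sum d_i=c_2(\Ff)=e_3-1\le2$. Hence $H^1(\Ff^\vee(1,0))=0$, and \eqref{ext} splits whatever the rank.

\smallskip
(b) Let $c_2$ be $(1,3,3)$, $(2,2,2)$ or $(2,3,3)$, and let $r=\rho$. Then $P(\Ee)$ has second Chern class $(1,1,1)$, $(0,2,2)$ or $(0,1,1)$. By Lemma \ref{rank} and Remark \ref{std}(3), it has the largest rank for this class, and $\Ee\cong P(P(\Ee))$. We have seen that such a $P(\Ee)$ decomposes, so $\Ee$ does too.

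\smallskip
(c) If $c_2=(2,1,1)$, then $r=2$ and the subbundle $\Oo(1,-1,1)$ in \eqref{ext} is not globally generated. So \eqref{ext} does not split, and $\Ee$ is indecomposable by Lemma \ref{key}(3). If $c_2=(0,3,3)$, then $P(\Ee)$ is a bundle of this kind, and if $c_2=(2,4,4)$, then $P(\Ee)$ is a line bundle. In both cases $\Ee$ is indecomposable by Remark \ref{std}(3). For $c_2=(0,2,2)$ and $r=2$, take a non-split extension of $\Oo(2,0,0)$ by $\Oo(0,1,1)$. It exists because $H^1(\Oo(-2,1,1))\ne0$, and it is globally generated because $H^1(\Oo(0,1,1))=0$.

\smallskip
(d) Let $c_2$ be $(1,3,3)$ or $(1,4,2)$, and let $3\le r\le5$. Let $\Kk=\Ll_1\oplus\Ll_2$ be $\Oo(1,1,0)\oplus\Oo(1,0,1)$ or $\Oo(2,0,1)\oplus\Oo(0,1,0)$, respectively, so that $h^0(\Kk)=8$. A general subspace $W\subset H^0(\Kk)$ of dimension $r+2\ge\rk\Kk+\dim X$ generates $\Kk$. The sequence
\[
0\to\Ee^\vee\to W\otimes\Oo\to\Kk\to0
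\]
defines a globally generated bundle $\Ee$ with the required invariants and no trivial factor. Its dual is the evaluation sequence of $\Ee$, since $H^0(\Kk^\vee)=H^1(\Kk^\vee)=0$. A decomposition of $\Ee$ would thus give compatible non-trivial decompositions of $W$ and $\Kk$. There are no non-zero maps between $\Ll_1$ and $\Ll_2$, so we would have $W=W_1\oplus W_2$ with $W_i\subset H^0(\Ll_i)$. A general proper subspace is not of this form.

\smallskip
(e) It remains to treat $3\le r<\rho$ for the four classes below. For each of them the example of rank $\rho$ has the form $\Tt(D)\oplus\Gg$. Let $\Phi$ be a fibre of the morphism defined by $|D|$.
\[
\begin{array}{c|c|l|c|l}
c_2&D&\Gg&\Phi&\Gg(D)|_\Phi\\ \hline
(1,2,2)&(0,0,1)&\Oo(1,0,0)^{\oplus2}\oplus\Oo(0,1,0)&Q&\Oo_Q(1,0)^{\oplus2}\oplus\Oo_Q(0,1)\\
(1,3,2)&(1,0,1)&\Oo(1,0,0)\oplus\Oo(0,1,0)&\PP^1&\Oo_{\PP^1}\oplus\Oo_{\PP^1}(1)\\
(2,2,2)&(0,1,1)&\Oo(1,0,0)^{\oplus2}&\PP^1&\Oo_{\PP^1}(1)^{\oplus2}\\
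(2,3,3)&(1,1,1)&\Oo(1,0,0)&\mathrm{pt}&\CC
\end{array}
\]
Put $m=r+1-\rk\Gg$. Since $r<\rho$, we have $m\le h^0(\Oo(D))-1=h^0(\Ii_\Phi(D))$. Choose general, hence independent, forms $f_1,\dots,f_m\in H^0(\Ii_\Phi(D))$, and a general section $(f_{m+1},\dots,f_{r+1})$ of $\Gg(D)$. By the last column, this section has no zero on $\Phi$, and its components of any one multidegree remain linearly independent on $\Phi$. Outside $\Phi$ the $f_i$ are $r+1\ge4$ general members of base point free systems, so they have no common zero there either. The cokernel $\Ee$ of
\[
f=(f_i)\colon\Oo(-D)\to\Gg':=\Oo^{\oplus m}\oplus\Gg
\]
is therefore a globally generated bundle of rank $r$ with the required Chern classes.

No $f_i$ lies in the ideal generated by the others. For $i\le m$ this is clear. For $i>m$, an expression for $f_i$ could involve only $f_1,\dots,f_m$ and the other forms of the same multidegree as $f_i$, and restriction to $\Phi$ excludes it.

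Now let $\varepsilon$ be an idempotent endomorphism of $\Ee$. Every $f_i$ has degree $1$ in the third factor, so $\Hom(\Gg',\Oo(-D))=\Ext^1(\Gg',\Oo(-D))=0$. Hence $\varepsilon$ lifts to a unique endomorphism $\gamma$ of $\Gg'$, which is idempotent and acts on $\Oo(-D)$ as $0$ or $1$. Replacing $\varepsilon$ by $1-\varepsilon$ if necessary, we get $\gamma f=0$. The rows of $\gamma$ are then relations among the $f_i$, so its diagonal entries, which are constants, vanish. An idempotent of trace zero is zero. Thus $\varepsilon=0$, and $\Ee$ is indecomposable.
\end{proof}

\section{Case of $c_1=(2,2,1)$}

\begin{theorem}\label{t221}
Theorem \ref{main} holds for $c_1=(2,2,1)$ and $r=2$.
\end{theorem}

\begin{proof}
We may assume $e_1\ge e_2$, so that $1\le e_1\le4$ by Proposition \ref{num}. Since $\Ff$ is a line bundle, \eqref{ext} reads
\begin{equation}\label{ext2}
0\to\Oo(2-e_2,\,2-e_1,\,1)\to\Ee\to\Oo(e_2,e_1,0)\to0,
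\end{equation}
and \eqref{c3} gives $e_3=2-2(e_1-1)(e_2-1)$. As $e_3\ge0$, the class $c_2$ is $(e_1,0,2e_1)$, $(e_1,1,2)$ or $(2,2,0)$. Proposition \ref{num}(1) excludes $(4,0,8)$. This leaves the eight classes in the table, and Proposition \ref{num}(3) gives $s$. By Lemma \ref{key}(3), $\Ee$ is indecomposable if and only if \eqref{ext2} does not split.

\smallskip
(a) Let $e_1\le2$. Both ends of \eqref{ext2} are globally generated and have no $H^1$, so every such extension is globally generated. It has no trivial factor, because $c_2\ne0$. The extensions are classified by $H^1(\Oo(2-2e_2,\,2-2e_1,\,1))$. This group is zero for $c_2=(1,0,2)$, $(1,1,2)$ and $(2,2,0)$, and non-zero for $c_2=(2,0,4)$ and $(2,1,2)$.

\smallskip
(b) Let $e_1\ge3$. The subbundle in \eqref{ext2} is not globally generated, so the sequence cannot split. For existence we use Example \ref{ex}. The bundles $\Nn_2$, $\Hh'_2$ and $\Hh'_0(0,1,0)$ are globally generated of rank $2$ with $c_1=(2,2,1)$, and their second Chern classes are $(4,1,2)$, $(0,3,6)$ and $(1,3,2)$. Exchanging the first two factors turns the last two into $(3,0,6)$ and $(3,1,2)$.
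\end{proof}

Theorems \ref{t111}, \ref{t211} and \ref{t221}, with Proposition \ref{indec}, prove Theorem \ref{main}.

\end{document}
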